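\documentclass[]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\TV}{TV}

\title{Multiple cover times and estimation of Markov chains without reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long an irreducible Markov chain on $n$ states must be observed before its transition matrix can be estimated or tested. The usual approach goes through the $k$-cover time, the expected time to visit every state $k$ times. For reversible chains this has order $t_1+k/\pi_*$, where $t_1$ is the cover time and $\pi_*$ is the smallest stationary probability. For general chains the formula was known only up to logarithmic factors. We show that it is false, and we find the missing term, which is sharp for all feasible values of its parameters. The worst-case loss is a factor of order $\min\{k,\log n/\log\log n\}$. We then show that the statistical rates predicted by the formula are nevertheless correct. The minimax trajectory length has order $t_1+n/(\epsilon^2\pi_*)$ for estimating every row to total variation error $\epsilon$, and order $t_1+\sqrt{n\log n}/(\epsilon^2\pi_*)$ for identity testing. All constants are absolute, and no mixing assumption is needed.
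\end{abstract}

\section{Introduction}

Many systems can be watched but not restarted, so their dynamics must be inferred from a single trajectory. When the system is a Markov chain, we learn about the transitions out of a state only when the chain happens to visit it. The cost of inference therefore depends on how long it takes for every state to be visited often enough.

To fix notation, let $X_0,X_1,\ldots$ be an irreducible Markov chain on a set $V$ of $n\ge2$ states, with transition matrix $P$ and stationary distribution $\pi$. The initial state is arbitrary. Write $P_v$ for the row of $P$ indexed by $v$, and define
\[
\pi_*=\min_v\pi_v,\qquad h=\max_{x,y}\E_x\min\{s\ge1:X_s=y\},\qquad N_v(t)=|\{1\le s\le t:X_s=v\}|.
\]
Given a vector $d$ of nonnegative integer \emph{demands}, let
\[
\tau_d=\min\{t\ge0:N_v(t)\ge d_v\text{ for all }v\},\qquad g(d)=\max_x\E_x\tau_d .
\]
When every demand equals $k$ we write $\tau_k$ and $t_k$ for these quantities. Thus $t_k$ is the \emph{$k$-cover time} and $t_1$ is the cover time. Logarithms are natural, and $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants. The mean return time to $v$ is $1/\pi_v$, and together with Matthews' bound \cite{matthews} this gives
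\begin{equation}\label{eq:feasible}
n\le 1/\pi_*\le h\le t_1\le h(1+\log n),\qquad t_k\ge\max\{t_1,k/\pi_*\}.
\end{equation}

Chan, Ding, and Li \cite{cdl} reduced the estimation and testing of $P$ to the study of $t_k$. For reversible chains they showed that
\begin{equation}\label{eq:reversible}
t_k\asymp t_1+k/\pi_* .
\end{equation}
For irreducible chains their bounds are tight only up to logarithmic factors. This left two questions open: whether \eqref{eq:reversible} holds in general, and what the optimal statistical rates are. Reversibility is a real restriction, as the following settings illustrate:
\begin{itemize}
\item \textbf{Directed networks:} A walk that follows one-way links is not reversible.
\item \textbf{Life-cycle models:} A machine that wears through a sequence of stages and is then replaced moves around a directed cycle, spending a random time in each stage.
\item \textbf{Higher-order sources:} When the state records the last several symbols of a sequence, most transitions cannot be undone in one step.
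\end{itemize}
We answer both questions for arbitrary irreducible chains.

\subsection{Main contribution}

Theorem~\ref{thm:cover} states that every irreducible chain satisfies
\begin{equation}\label{eq:main}
t_k\lesssim t_1+\frac{k}{\pi_*}+h\min\left\{k,\ \frac{\log n}{\log\left(e+\frac{\pi_*h\log n}{k}\right)}\right\}.
\end{equation}
Theorem~\ref{thm:ring} shows that this bound is attained, up to constants, for every choice of $n,\pi_*,h,t_1$ permitted by \eqref{eq:feasible} and every $k$. In particular, \eqref{eq:reversible} is false without reversibility. It can fail by a factor of order $\min\{k,\log n/\log\log n\}$, and by no more.

This obstruction does not carry over to inference. States whose rows are spread over many destinations need the most visits. Such rows must overlap one another, and overlapping rows force the corresponding visit counts to move together. Theorem~\ref{thm:spread} uses this fact to meet all of the demands that matter statistically in the time predicted by \eqref{eq:reversible}. As a result, trajectories of length of order
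\[
t_1+\frac{n}{\epsilon^2\pi_*}\qquad\text{and}\qquad t_1+\frac{\sqrt{n\log n}}{\epsilon^2\pi_*}
\]
suffice for estimation (Theorem~\ref{thm:learn}) and identity testing (Theorem~\ref{thm:test}), respectively. Theorem~\ref{thm:minimax} gives matching minimax lower bounds.

\subsection{Related work}

Winkler and Zuckerman \cite{wz} conjectured that a random walk on an undirected graph visits all vertices in roughly their stationary proportions within a constant multiple of the cover time. Kahn, Kim, Lov\'asz, and Vu \cite{kklv} proved this up to a factor $(\log\log n)^2$, and Ding, Lee, and Peres \cite{dlp} proved it in full. The latter proof uses the Gaussian free field and requires reversibility. More recent work includes a symmetrization bound for non-reversible cover times \cite{da} and a study of multiple cover times under uniform speed-up \cite{hp}.

Wolfer and Kontorovich \cite{wk1,wk2} studied estimation and identity testing under the same row-wise loss that we use. Their guarantees apply to ergodic chains, depend on mixing parameters, and are tight up to logarithmic factors. The closest work to ours is \cite{cdl}, which replaces mixing parameters by cover times. We compare with it in Section~\ref{sec:compare}.

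Our proofs need a tail bound for cover times. Aldous \cite{aldous91} showed that the cover time concentrates when $h=o(t_1)$, and Zhai \cite{zhai} proved exponential concentration in the reversible case. Lemma~\ref{lem:tail} is an elementary upper tail bound that needs no reversibility. It uses the expected remaining time as a monotone potential, an idea that appears in \cite{aldous16} for increasing set-valued processes. We also use a random subsampling argument in the manner of \cite{cs}, and we compare the visits to two states through excursions, as in \cite{kklv}.

\subsection{Organization of the paper}

Section~\ref{sec:rec} states the covering bounds and their statistical consequences. Section~\ref{sec:opt} gives the counterexample to \eqref{eq:reversible} and the lower bounds. Section~\ref{sec:conc} lists what remains open. The longer proofs are in the Appendix.

\section{Covering and recovery guarantees}\label{sec:rec}

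\subsection{Multiple cover time bound}

\begin{theorem}\label{thm:cover}
The bound \eqref{eq:main} holds for every irreducible chain and every integer $k\ge1$.
\end{theorem}

The proof separates two ways in which a state can receive too few visits. The chain may reach it on too few separate occasions, or it may leave unusually quickly on each occasion. We first show that time $O(t_1+sh)$ gives every state $s$ separate occasions. This step uses no union bound over the states. A union bound is needed only for early departures, which become unlikely faster than exponentially in $s$. The details are in Appendix~\ref{app:cover}.

The quantity $\pi_*h\ge1$ is the typical number of visits to the rarest state in $h$ steps. Theorem~\ref{thm:cover} shows that \eqref{eq:reversible} remains valid when this quantity is bounded. It also gives the simple inequality
\begin{equation}\label{eq:additive}
t_k\lesssim t_1+kh .
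\end{equation}
Thus any irreducible chain visits every state $\lceil t_1/h\rceil$ times in expected time $O(t_1)$.

\subsection{Improving the guarantee via state-dependent demands}

A row that is concentrated on a few states is easy to estimate, so it is wasteful to demand the same number of visits everywhere. We measure the spread of a row by its Hellinger affinity with the uniform distribution,
\[
\beta_v=\frac1{\sqrt n}\sum_y\sqrt{P_{vy}}\ \in\ [n^{-1/2},1].
\]

\begin{theorem}\label{thm:spread}
Let $k\ge\sqrt n$ and $d_v=\lceil k\sqrt{\beta_v}\,\rceil$. Every irreducible chain satisfies
\[
g(d)\lesssim t_1+k/\pi_* .
\]
\end{theorem}
The proof is in Appendix~\ref{app:spread}.

\subsection{Parameter estimation error bound}

Given $X_0,\ldots,X_m$, let $\widehat P_v$ be the empirical distribution of the observed successors of $v$, chosen arbitrarily if there are none. This is the maximum likelihood estimate. We write $\TV$ for total variation distance.

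\begin{theorem}\label{thm:learn}
There is an absolute constant $C$ such that the following holds for every irreducible chain, every $\epsilon\in(0,1)$, and every $\zeta\ge1$. If
\[
m\ge C\left(t_1+\zeta h+\frac{n+\zeta}{\epsilon^2\pi_*}\right),
\]
then $\max_v\TV(\widehat P_v,P_v)\le\epsilon$ with probability at least $1-2\exp(-\zeta)$.
\end{theorem}

The estimator does not use $t_1$, $h$, $\pi_*$, or the $\beta_v$. Since $h\le t_1$, the requirement for a fixed confidence level reduces to $m\gtrsim t_1+n/(\epsilon^2\pi_*)$.

\subsection{Guarantees for identity testing}

In identity testing, $P$ is a known reference and the trajectory comes from an unknown transition matrix $Q$. The test should accept if $Q=P$ and reject if $\max_v\TV(Q_v,P_v)\ge\epsilon$. The parameters $t_1$ and $\pi_*$ refer to $P$, and $Q$ need not be irreducible.

\begin{theorem}\label{thm:test}
For every irreducible $P$ and every $\epsilon\in(0,1)$, there is a test with error probability at most $1/4$ that uses a trajectory of length
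\[
m\lesssim t_1+\frac{\sqrt{n\log n}}{\epsilon^2\pi_*}.
\]
\end{theorem}
Theorems~\ref{thm:learn} and \ref{thm:test} are proved in Appendix~\ref{app:stat}.

\subsection{Comparison to existing results}\label{sec:compare}

Two bounds on $t_k$ are elementary. Repeated covering gives $t_k\le kt_1$, and a union bound over the states gives $t_k\lesssim k/\pi_*+h\log n$. Theorem~\ref{thm:cover} implies both up to constants and can be much smaller than either. For example, if $\pi_*h=O(1)$ and $k\asymp t_1/h\asymp\sqrt{\log n}$, both elementary bounds have order $h\log n$, while \eqref{eq:additive} has order $h\sqrt{\log n}$.

Relative to \cite{cdl}, the gains in the statistical rates are logarithmic, and they close the gap to the lower bounds. They could not have been obtained from a better bound on $t_k$. For $k\asymp n/\epsilon^2$, Corollary~\ref{cor:ratio} below provides a chain whose $k$-cover time exceeds the length required by Theorem~\ref{thm:learn} by a factor of order $\log n/\log\log n$.

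\section{Optimality}\label{sec:opt}

We first analyze a family of chains that attains \eqref{eq:main}. We then turn to lower bounds for arbitrary estimators and tests.

\subsection{Example: A directed ring}

Fix real numbers $M\ge1$ and $h_0\ge nM$ and an integer $0\le b\le n-1$. The chain has states $0,1,\ldots,n-1$ and moves in independent laps. A lap starts with a geometric holding time of mean $h_0$ at state $0$ and then passes through $1,\ldots,n-1$ in order. Each of the states $1,\ldots,b$ is skipped independently with probability $1/2$. Each nonzero state that is not skipped is held for a geometric time of mean $M$. These rules define an irreducible Markov chain.

The mean length of a lap lies in $[h_0,2h_0]$, and each state appears in a lap with probability at least $1/2$. The number of laps needed to see all of $1,\ldots,b$ is the maximum of $b$ independent geometric variables of mean $2$, and it is independent of the holding times. Hence
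\begin{equation}\label{eq:ringpar}
\pi_*\asymp M/h_0,\qquad h\asymp h_0,\qquad t_1\asymp h_0\log(e+b).
\end{equation}

Set $\Lambda=\log(e+M\log n/k)$ and $r=\min\{k-1,\lfloor\log n/(2\Lambda)\rfloor\}$, and start the chain at $0$. We claim that, with probability at least $1/2$, some nonzero state has fewer than $k$ visits after $r$ laps. This is trivial if $r=0$. Otherwise let $j=\lfloor(k-1)/r\rfloor\ge k/(2r)$. A holding time of mean $M$ is at most $j$ with probability
\[
1-(1-1/M)^j\ge\frac{j}{j+M}\ge\frac1{1+2rM/k}\ge e^{-\Lambda}.
\]
A given nonzero state therefore has at most $rj<k$ visits with probability at least $e^{-r\Lambda}\ge n^{-1/2}$. These events are independent across states, and $1-\exp(-(n-1)/\sqrt n)\ge1/2$, which proves the claim.

On this event, $\tau_k$ is at least the sum of the first $r+1$ holding times at $0$. Those holding times are independent of the event, so
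\begin{equation}\label{eq:ringlower}
t_k\ge\frac{(r+1)h_0}{2}\ge\frac{h_0}{4}\min\left\{k,\frac{\log n}{\Lambda}\right\}.
\end{equation}

\begin{theorem}\label{thm:ring}
Suppose that $2\le n\le1/p\le h_0\le T\le h_0(1+\log n)$. There is an irreducible chain on $n$ states with $\pi_*\asymp p$, $h\asymp h_0$, and $t_1\asymp T$ for which the two sides of \eqref{eq:main} agree up to absolute constants for every $k\ge1$.
\end{theorem}
To see this, take $M=ph_0$ and $b=\min\{n-1,\lfloor e^{T/h_0}\rfloor\}$, and combine \eqref{eq:feasible}, \eqref{eq:ringpar}, and \eqref{eq:ringlower}.

\begin{corollary}\label{cor:ratio}
For all $n\ge2$ and $k\ge1$,
\[
\sup_P\frac{t_k}{t_1+k/\pi_*}\asymp\min\left\{k,\frac{\log n}{\log(e+\log n)}\right\},
\]
where the supremum is over irreducible chains on $n$ states.
\end{corollary}
For the lower bound, apply Theorem~\ref{thm:ring} with $p=1/n$ and $h_0=T=nk$. For the upper bound, put $z=k/(\pi_*h)$ in \eqref{eq:main} and use
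\[
\log(e+\log n)\le\log(1+z)+\log(e+z^{-1}\log n)\le(1+z)\log(e+z^{-1}\log n)
\]
together with $h(1+z)\le t_1+k/\pi_*$.

\subsection{Minimax lower bounds}

Let $\mathcal C(n,p,T)$ be the set of irreducible chains on $n$ states with $\pi_*\ge p$ and $t_1\le T$. Let $m_{\rm est}$ be the smallest trajectory length at which some estimator achieves $\max_v\TV(\widehat P_v,P_v)\le\epsilon$ with probability at least $2/3$, for every chain in this set and every initial state. Let $m_{\rm test}$ be the smallest length at which every reference chain in this set has an identity test with error probability at most $1/3$ from every initial state.

\begin{theorem}\label{thm:minimax}
There is an absolute constant $C$ such that, if $n\ge C$, $\epsilon\le1/C$, $p\le1/(Cn)$, and $T\ge C\log n/p$, then
\[
m_{\rm est}\asymp T+\frac{n}{\epsilon^2p},\qquad m_{\rm test}\asymp T+\frac{\sqrt{n\log n}}{\epsilon^2p}.
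\]
\end{theorem}
The upper bounds are Theorems~\ref{thm:learn} and \ref{thm:test}. The lower bounds use standard constructions, of the kind found in \cite{wk1,wk2,cdl}. We include them in Appendix~\ref{app:minimax} to verify the exact orders.

\section{Conclusions}\label{sec:conc}

Without reversibility, a chain can reach all of its states quickly and still need much longer than \eqref{eq:reversible} predicts to visit each of them $k$ times. We have determined the largest possible delay. We have also shown that it does not affect the minimax rates for estimation or identity testing.

Two questions remain. Theorem~\ref{thm:cover} is sharp as a function of $n,k,\pi_*,h$, and $t_1$, but it is not sharp for each individual chain. For instance, its last term is unnecessary for reversible chains. We have not given a formula for the order of $t_k$ that is exact chain by chain. We have also not treated closeness testing, where both chains are unknown and the demands cannot be read from a reference matrix.

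\appendix

\section{Proof of Theorem~\ref{thm:cover}}\label{app:cover}

Fix a state $o$ and start the chain there. A \emph{phase} begins at $o$ and ends at the first visit to $o$ that occurs at least $\lceil h\rceil$ steps later. Successive phases are independent and identically distributed. Each has length at least $h$ and mean length at most $2h$. A \emph{round} consists of two consecutive phases, and it \emph{finds} $v$ if its first phase visits $v$. Put $M=\pi_*h$. We use three lemmas.

\begin{lemma}\label{lem:tail}
For every demand vector $d$, every state $x$, and every $t\ge0$,
\[
\PP_x(\tau_d>t)\le\exp\left(1+\frac{2g(d)}{h}-\frac{t}{415h}\right).
\]
\end{lemma}
Proof: See Appendix~\ref{prf:tail}.

\begin{lemma}\label{lem:find}
For positive integers $R$ and $s$, the probability that some state is found by fewer than $s$ of the first $R$ rounds is at most $\exp(1+2t_1/h+s-R/1000)$.
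\end{lemma}
Proof: See Appendix~\ref{prf:find}.

\begin{lemma}\label{lem:dwell}
For each state $v$, the probability that the first $s$ rounds that find $v$ contain fewer than $k$ visits to $v$ is at most $(ek/(sM))^s$. It is zero if $s\ge k$.
\end{lemma}
Proof: See Appendix~\ref{prf:dwell}.

\medskip
Set $u=M\log n/k$, $\Lambda=\log(e+u)$, and
\[
s=\min\left\{k,\left\lceil6\left(\frac kM+\frac{\log n}{\Lambda}\right)\right\rceil\right\}.
\]
If $s<k$, then the inequality $\Lambda\le\sqrt{e+u}$ gives
\[
\frac{sM}{k}\ge6\left(1+\frac{u}{\sqrt{e+u}}\right)\ge3\sqrt{e+u}.
\]
The probability in Lemma~\ref{lem:dwell} is then at most $e^{-s\Lambda/2}\le n^{-3}$. If $s=k$, it is zero.

Take $R=\lceil1000(3+2t_1/h+s)\rceil$. By Lemmas~\ref{lem:find} and \ref{lem:dwell}, a batch of $R$ rounds visits every state at least $k$ times with probability at least $1-e^{-2}-n^{-2}\ge1/2$. Batches are independent and have mean length at most $4hR$. Reaching $o$ from an arbitrary initial state takes expected time at most $h$. Wald's identity now yields
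\[
t_k\le h+8hR\lesssim t_1+hs\lesssim t_1+\frac k{\pi_*}+h\min\left\{k,\frac{\log n}{\Lambda}\right\},
\]
which is \eqref{eq:main}.

\subsection{Proof of Lemma~\ref{lem:tail}}\label{prf:tail}

The function $g$ has two properties. For every state $y$, and for every $v$ with $d_v\ge1$,
\begin{equation}\label{eq:g}
g(d)-h\le\E_y\tau_d\le g(d),\qquad 0\le g(d)-g(d-e_v)\le h,
\end{equation}
where $e_v$ is the unit vector at $v$. For the first, wait for a visit to $y$ and then meet all of the demands afresh. For the second, meet $d-e_v$ and then wait for one more visit to $v$.

Let $D_j=(d-N(j))_+$ be the remaining demand and let $A_j=g(d)-g(D_j)$. By \eqref{eq:g}, the increments of $A_j$ lie in $[0,h]$. The Markov property gives
\[
\E_x\tau_d=\E_x\min\{\tau_d,j\}+\E_x\big[\E_{X_j}\tau_{D_j}\big].
\]
Applying the first part of \eqref{eq:g} on both sides, we obtain
\begin{equation}\label{eq:drift}
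\big|\E_xA_j-\E_x\min\{\tau_d,j\}\big|\le h.
\end{equation}

Let $b=\lceil4h\rceil\le5h$. Applying \eqref{eq:drift} from time $j\le b$, with demand $D_j$, shows that $\E[A_b-A_j\mid X_0,\ldots,X_j]\le6h$. Therefore
\[
\E_xA_b^2=\sum_{j=1}^b\E_x\Big[(A_j-A_{j-1})\big((A_j-A_{j-1})+2(A_b-A_j)\big)\Big]\le13h\,\E_xA_b .
\]
If $\PP_x(\tau_d\le b)<1/2$, then \eqref{eq:drift} gives $\E_xA_b\ge b/2-h\ge h$. In that case the Paley--Zygmund inequality yields
\[
\PP_x(A_b\ge h/2)\ge\frac{(\E_xA_b)^2}{4\,\E_xA_b^2}\ge\frac1{52}.
\]

Divide time into blocks of length $b$. Call a block successful if no demand remains at its end, or if $g(D_j)$ falls by at least $h/2$ during it. The preceding argument applies to every state and every demand, so each block is successful with conditional probability at least $1/52$ given the past. Let $S$ count the successes in the first $J$ blocks. If $\tau_d>Jb$, then $S\le2g(d)/h$. Hence
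\[
\PP_x(\tau_d>Jb)\le e^{2g(d)/h}\,\E_xe^{-S}\le e^{2g(d)/h}\left(1-\frac{1-e^{-1}}{52}\right)^J\le e^{2g(d)/h-J/83}.
\]
Taking $J=\lfloor t/b\rfloor\ge t/(5h)-1$ proves the lemma.

\subsection{Proof of Lemma~\ref{lem:find}}\label{prf:find}

Keep each of the first $R$ rounds with probability $1/2$, independently of one another and of the chain. Let $K$ be the number kept. Let $F$ be the event that some state is found by none of the kept rounds, and let $E$ be the event in the lemma.

On $E$, fix a state that is found fewer than $s$ times. All of the rounds that find it are discarded with conditional probability at least $2^{-s}$. Thus $\PP(E)\le2^s\PP(F)$.

Conditionally on which rounds are kept, their first phases are independent phases. Their concatenation is therefore distributed as an initial segment of the chain started at $o$, and this segment has length at least $Kh$. Lemma~\ref{lem:tail} gives
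\[
\PP(F)\le e^{1+2t_1/h}\,\E e^{-K/415}=e^{1+2t_1/h}\left(\frac{1+e^{-1/415}}2\right)^R\le e^{1+2t_1/h-R/1000}.
\]
Combining the two bounds proves the lemma.

\subsection{Proof of Lemma~\ref{lem:dwell}}\label{prf:dwell}

Let $Y_i$ be the number of visits to $v$ in the $i$th round that finds $v$. These variables are independent, identically distributed, and at least $1$. This proves the second claim.

After a round finds $v$, it continues for at least $h$ steps. For an integer $j\ge1$, the event $Y_i\le j$ thus requires the next $j$ returns to $v$ to take more than $h$ steps. By the strong Markov property, their total duration has mean $j/\pi_v$. Markov's inequality gives $\PP(Y_i\le y)\le y/M$ for all real $y\ge0$. Consequently $Y_i$ stochastically dominates $MU_i$, where the $U_i$ are independent and uniform on $[0,1]$, and
\[
\PP\left(\sum_{i=1}^sY_i<k\right)\le\PP\left(\sum_{i=1}^sU_i<\frac kM\right)\le\frac{(k/M)^s}{s!}\le\left(\frac{ek}{sM}\right)^s.
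\]

\section{Proof of Theorem~\ref{thm:spread}}\label{app:spread}

Replacing $k$ by $256k$ only increases the demands, so we may assume that $k\ge256\sqrt n$. For $w\in\{1/2,1/4,\ldots\}$ define
\[
V_w=\{v:w<\sqrt{\beta_v}\le2w\},\qquad \ell_w=2wk/\pi_* .
\]
We consider only nonempty classes, for which $wk\ge1$. It suffices to visit each $v\in V_w$ at least $\pi_v\ell_w$ times. We will do this directly for a small set of centers and transfer the conclusion to the other states.

\begin{lemma}\label{lem:centers}
There is a set $U\subseteq V_w$ with $|U|\le2w^{-4}$ such that every $v\in V_w$ has some $u\in U$ with $\sum_y\min\{P_{uy},P_{vy}\}\ge w^8/8$.
\end{lemma}
Proof: See Appendix~\ref{prf:centers}.

\begin{lemma}\label{lem:transfer}
Let $u\ne v$ satisfy $\sum_y\min\{P_{uy},P_{vy}\}\ge\omega$, and let $\ell>0$. The first $\lceil2\pi_u\ell\rceil$ excursions from $u$ contain at least $\pi_v\ell$ visits to $v$, except with probability at most $\exp(-\pi_*\omega\ell/16)$.
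\end{lemma}
Proof: See Appendix~\ref{prf:transfer}.

\medskip
If $w<n^{-1/36}$, declare every state of $V_w$ to be a center. Otherwise use the centers from Lemma~\ref{lem:centers}. In both cases $V_w$ has at most $w^{-36}$ centers.

Run the chain for $37$ stages. In each stage, wait until every state has been visited and then run for a further $b=\lceil10k/\pi_*\rceil$ steps. For a center $u\in V_w$, put $j_u=\lceil2\pi_u\ell_w\rceil$. At least $b$ steps remain after the first visit to $u$ in a stage. By Markov's inequality, the conditional probability of failing to complete $j_u$ returns in those steps is at most
\[
\frac{j_u}{\pi_ub}\le\frac{4wk+1}{\pi_*b}\le\frac w2 .
\]
The probability that some center fails in all $37$ stages is therefore at most $\sum_ww^{-36}(w/2)^{37}\le2^{-37}$. Outside this event, every center $u$ has met its demand and has completed its first $j_u$ excursions.

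If $v\in V_w$ is not a center, then $w\ge n^{-1/36}$. Apply Lemma~\ref{lem:transfer} to $v$ and its center, with $\ell=\ell_w$ and $\omega=w^8/8$. The failure probability is at most
\[
\exp(-kw^9/64)\le\exp(-4n^{1/4}).
\]
The sum of these probabilities over all such $v$ is at most $n\exp(-4n^{1/4})\le e^{-4}$.

From any initial state, the $37$ stages thus meet every demand with probability at least $1/2$. Their expected duration is at most $37(t_1+b)$. Starting afresh after a failure gives $g(d)\le37(t_1+b)+g(d)/2$. Since $g(d)$ is finite, the theorem follows.

\subsection{Proof of Lemma~\ref{lem:centers}}\label{prf:centers}

Let $\phi_v=(\sqrt{P_{vy}})_{y\in V}$. This is a unit vector whose inner product with $(n^{-1/2},\ldots,n^{-1/2})$ is $\beta_v>w^2$. Choose a maximal set $U\subseteq V_w$ whose distinct members satisfy $\langle\phi_u,\phi_{u'}\rangle<w^4/2$. Then
\[
|U|^2w^4\le\Big\|\sum_{u\in U}\phi_u\Big\|_2^2\le|U|+|U|^2w^4/2,
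\]
so $|U|\le2w^{-4}$. By maximality, every $v\in V_w$ has some $u\in U$ with $\langle\phi_u,\phi_v\rangle\ge w^4/2$. The Cauchy--Schwarz inequality gives
\[
\langle\phi_u,\phi_v\rangle^2\le\sum_y\min\{P_{uy},P_{vy}\}\sum_y\max\{P_{uy},P_{vy}\}\le2\sum_y\min\{P_{uy},P_{vy}\},
\]
as required.

\subsection{Proof of Lemma~\ref{lem:transfer}}\label{prf:transfer}

Let $f(y)$ be the probability of hitting $v$ before $u$ from $y$, with $f(v)=1$ and $f(u)=0$. An excursion from $u$ visits $v$ with probability $a=\sum_yP_{uy}f(y)$. An excursion from $v$ visits $u$ with probability $a'=\sum_yP_{vy}(1-f(y))$. It follows that $a+a'\ge\omega$.

The number $\xi$ of visits to $v$ in an excursion from $u$ is zero with probability $1-a$. Otherwise it is geometric with parameter $a'$. Thus $\E\xi=a/a'$ and $\E\xi^2\le2a/(a')^2$. The cycle formula for the stationary distribution also gives $\E\xi=\pi_v/\pi_u$. Hence
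\[
\pi_ua=\pi_va'\ge\pi_*\max\{a,a'\}\ge\pi_*\omega/2 .
\]

Since $\xi\ge0$, we have $\E e^{-\lambda(\xi-\E\xi)}\le e^{\lambda^2\E\xi^2/2}$ for $\lambda\ge0$. A sum of $j$ independent copies of $\xi$ therefore falls below half of its mean with probability at most
\[
\exp\left(-\frac{j(\E\xi)^2}{8\,\E\xi^2}\right)\le\exp(-ja/16).
\]
For $j=\lceil2\pi_u\ell\rceil$, the mean is at least $2\pi_v\ell$ and $ja\ge\pi_*\omega\ell$. This proves the lemma.

\section{Proof of Theorems~\ref{thm:learn} and \ref{thm:test}}\label{app:stat}

We generate the chain from a table that contains, for each state, an infinite sequence of independent draws from its row. The $j$th departure from a state uses the $j$th entry of its sequence. If $\tau_d\le m-1$, then the trajectory reveals at least the first $d_v$ entries for every $v$.

\subsection{Estimation}

Let $Z_j$ be the total variation distance between $P_v$ and the empirical distribution of its first $j$ entries. Then
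\[
\E Z_j\le\frac12\sum_y\sqrt{P_{vy}/j}=\frac{\beta_v}2\sqrt{n/j}.
\]
The bounded differences inequality gives $\E e^{\lambda(Z_j-\E Z_j)}\le e^{\lambda^2/(8j)}$. Empirical distributions form a reverse martingale, so $e^{\lambda Z_j}$ is a reverse submartingale for $\lambda\ge0$. By Doob's inequality,
\[
\PP\Big(\sup_{j\ge d_v}Z_j>\E Z_{d_v}+\epsilon/2\Big)\le\exp(-d_v\epsilon^2/2).
\]
Suppose that the demands satisfy
\begin{equation}\label{eq:demand}
d_v\ge\epsilon^{-2}\left(n\beta_v^2+2\log n+2\zeta\right)\qquad\text{for all }v.
\end{equation}
Then, with probability at least $1-e^{-\zeta}$, every row $v$ has error at most $\epsilon$ at all sample sizes $j\ge d_v$.

If $\zeta\le\sqrt n$, the demands of Theorem~\ref{thm:spread} with $k=5n/\epsilon^2$ satisfy \eqref{eq:demand}, because $\log n\le\sqrt n\le n\sqrt{\beta_v}$. If $\zeta>\sqrt n$, use the constant demand $k=\lceil(n+4\zeta)/\epsilon^2\rceil$ and Theorem~\ref{thm:cover}. The last term of \eqref{eq:main} is then at most $h\log n\le\zeta h$. In both cases
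\[
g(d)\lesssim t_1+\zeta h+\frac{n+\zeta}{\epsilon^2\pi_*}.
\]
By Lemma~\ref{lem:tail}, we have $\PP(\tau_d>m-1)\le e^{-\zeta}$ once $m-1\ge415(2g(d)+(1+\zeta)h)$. A union bound proves Theorem~\ref{thm:learn}.

\subsection{Identity testing}

We use the following result of \cite{dgpp}. On an alphabet of size $a$, equality to a known distribution can be distinguished from total variation distance at least $\eta$, with error probability at most $\delta$, using
\begin{equation}\label{eq:iidtest}
O\left(\eta^{-2}\Big(\sqrt{a\log(1/\delta)}+\log(1/\delta)\Big)\right)
\end{equation}
independent samples. We take $\delta=1/(24n)$.

Fix a row $v$ and let $B=\{y:P_{vy}\ge1/n\}$ and $\rho=P_v(B^c)$. Then
\[
|B|\le\sum_y\sqrt{nP_{vy}}=n\beta_v,\qquad\rho\le\sum_y\sqrt{P_{vy}/n}=\beta_v .
\]
Let $\bar P_v,\bar Q_v$ be the distributions obtained by merging $B^c$ into one symbol. Let $P'_v,Q'_v$ be the conditional distributions on $B^c$, chosen arbitrarily when undefined. The triangle inequality gives
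\begin{equation}\label{eq:split}
\TV(P_v,Q_v)\le\TV(\bar P_v,\bar Q_v)+\rho\,\TV(P'_v,Q'_v),
\end{equation}
where the last term is zero if $\rho=0$. We reject row $v$ if either of the following tests rejects.
\begin{itemize}
\item Test $\bar Q_v$ against $\bar P_v$ at distance $\epsilon/2$. Since $\log n\le n\beta_v$, the cost in \eqref{eq:iidtest} is $O(\sqrt{\beta_vn\log n}/\epsilon^2)$.
\item If $\rho\ge\epsilon/2$, test $Q'_v$ against $P'_v$ at distance $\epsilon/(2\rho)$. It suffices to have $K=\lceil C_1\rho^2\sqrt{n\log n}/\epsilon^2\rceil$ samples in $B^c$, for a large absolute constant $C_1$. Look for them among the first $\lceil2K/\rho\rceil$ entries and reject if there are too few. When $Q_v=P_v$, a shortage has probability at most $e^{-K/4}\le\delta$. The cost is $O(\beta_v\sqrt{n\log n}/\epsilon^2)$.
\end{itemize}
By \eqref{eq:split}, this row test has error probability at most $3\delta=1/(8n)$. It reads at most $d_v=\lceil k\sqrt{\beta_v}\,\rceil$ entries, where $k=C_2\sqrt{n\log n}/\epsilon^2$ for an absolute constant $C_2$.

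Take $m=\lceil8g(d)\rceil+1$, with $g$ computed under $P$. Reject if $\tau_d>m-1$ or if any row test rejects. When $Q=P$, each of these events has probability at most $1/8$. When $\TV(Q_v,P_v)\ge\epsilon$ for some $v$, acceptance requires the test for that row to accept its table entries, which has probability at most $1/(8n)$. Theorem~\ref{thm:spread} bounds $g(d)$ and completes the proof of Theorem~\ref{thm:test}.

\section{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

We prove the lower bound for each term separately. Throughout, the constant $C$ in the theorem is taken sufficiently large.

\subsection{The cover time term}

Take a directed cycle $1\to2\to\cdots\to n-2\to1$ and two further states $u,v$. Fix $q\in(0,1/2]$ and $\theta\in\{1/2,1\}$. State $n-2$ moves to $u$ with probability $q$ and to $1$ otherwise. State $u$ moves to $v$ with probability $\theta$ and stays otherwise. State $v$ moves to $1$ with probability $q$, moves to $u$ with probability $\theta-q$, and stays otherwise.

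Both chains are irreducible and doubly stochastic, so $\pi_*=1/n\ge p$. Both satisfy $t_1\le C_3n/q$ for an absolute constant $C_3$. With $q=C_3n/T$, they belong to $\mathcal C(n,p,T)$.

Their rows at $u$ are at total variation distance $1/2$. Started at $1$, their trajectories can be coupled to agree until they reach $u$. This happens within $m$ steps with probability at most $qm/(n-2)$. A successful estimator or test distinguishes the two chains with error probability at most $1/3$, which requires $qm/(n-2)\ge1/3$. Hence $m_{\rm est},m_{\rm test}\gtrsim T$.

\subsection{The accuracy terms}

Choose an even $r$ with $2r+1\le n\le2r+4$. The states are $x_1,\ldots,x_r$, $y_1,\ldots,y_r$, and a directed path of the remaining states, which ends at a state $o$. Put $q=4p$. From $o$, the chain moves to each $x_i$ with probability $q$ and stays otherwise. From $x_i$ it moves to $y_j$ with probability $\nu_i(j)$, and from $y_j$ it moves to the start of the path.

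Suppose that at most one of the distributions $\nu_i$ is not uniform. The mean return time to $o$ is at most $1+5rq\le2$, so $\pi_*\ge q/4=p$. Also $h\lesssim1/q$, and \eqref{eq:feasible} gives $t_1\le T$. All of these chains therefore belong to $\mathcal C(n,p,T)$.

Start at $o$. The number of visits to $x_i$ in $m$ steps is dominated by a $\mathrm{Binomial}(m,q)$ variable. If $m\le K/(6q)$, a Chernoff bound shows that every $x_i$ is visited at most $K$ times, except with probability $r2^{-K}$. Up to this error, the trajectory can be simulated from $K$ independent samples of each $\nu_i$. The error is below $0.01$ for both choices of $K$ that follow.

For estimation, let only $\nu_1$ be unknown. Estimating a distribution on $r$ symbols to error $\epsilon$ with probability $0.6$ requires $\Omega(r/\epsilon^2)$ samples (see \cite{canonne}). Taking $K=\lfloor cr/\epsilon^2\rfloor$ with a small absolute constant $c$ gives $m_{\rm est}\gtrsim n/(\epsilon^2p)$.

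For testing, let the reference chain have every $\nu_i$ uniform. For the alternative, choose a uniform index $I$ and independent uniform signs $z_1,\ldots,z_{r/2}$. Following \cite{paninski}, set
\[
\nu_I(2j-1)=\frac{1+2\epsilon z_j}{r},\qquad\nu_I(2j)=\frac{1-2\epsilon z_j}{r}.
\]
This row is at distance $\epsilon$ from uniform. Given $K$ samples from each $\nu_i$, the chi-square divergence of the mixture of alternatives from the reference is
\[
\frac1r\left(\E\Big(1+\frac{8\epsilon^2}{r}\sum_{j=1}^{r/2}z_jz'_j\Big)^K-1\right)\le\frac1r\exp\left(\frac{16K^2\epsilon^4}{r}\right),
\]
where $z'$ is an independent copy of $z$. For $K=\lfloor\sqrt{r\log r}/(6\epsilon^2)\rfloor$, this is at most $r^{-1/2}$. The two laws of the trajectory are then at total variation distance less than $1/3$ whenever $m\le K/(6q)$. Hence $m_{\rm test}\gtrsim\sqrt{n\log n}/(\epsilon^2p)$, which completes the proof.

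\end{document}
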